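\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\back}{\backslash}
\newcommand{\VS}{\mathcal{VS}}

\begin{document}
\title[An Equational Proof of Amalgamation Failures]{An Equational Proof of Amalgamation Failures\\ in Semilinear Residuated Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giustarini and Ugolini proved that the amalgamation property fails in every semilinear variety of residuated lattices containing three specific finite chains, and hence in MTL-algebras and many related varieties. We derive their theorem, together with its bounded, pseudocomplemented and involutive versions, from the single inequality $xy\leq x^2\vee y^2$. The proof is a short calculation in the supposed amalgam. It involves no congruences and no transfer theorem, and it applies to every variety that contains the three chains and satisfies the inequality, semilinear or not. The same calculation yields an explicit failure of deductive interpolation, with no need for the congruence extension property.
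\end{abstract}
\maketitle

\section{Introduction}
A residuated lattice carries a lattice order and a monoid product, which are tied to each other by two divisions:
\[
xy\leq z \iff y\leq x\back z \iff x\leq z/y .
\]
Varieties of such algebras are the algebraic counterparts of substructural logics \cite{GJKO,MPT}. Those generated by chains are called \emph{semilinear}, and they correspond to many-valued logics such as the logic MTL of Esteva and Godo \cite{EG}. The amalgamation property (AP) has received much attention in this setting because of its connection with interpolation \cite{MMT}.

The AP holds for BL-algebras \cite{Montagna}. It fails for semilinear residuated lattices, by a theorem of Gil-F\'erez, Ledda and Tsinakis \cite{GLT}, and for their commutative subvariety, by a theorem of Fussner and Santschi \cite{FS}. The long-open case of MTL-algebras was settled by Giustarini and Ugolini \cite[Section 5]{GU}. They found chains $\alg A,\alg B,\alg C$, with three, four and five elements, such that no semilinear variety containing them has the AP. Their proof first excludes totally ordered amalgams, by a case distinction on the order. It then inspects the congruences of $\alg C$ to see that $\alg A\leq\alg C$ is an essential extension. Finally it invokes a criterion from \cite{FS}, whose proof decomposes an arbitrary amalgam into subdirectly irreducible factors and finds one into which both $\alg B$ and $\alg C$ still embed.

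We show that the reduction to totally ordered amalgams can be dispensed with. Every chain, and so every semilinear algebra, satisfies
\begin{equation}\tag{sq}\label{sq}
xy\leq x^2\vee y^2 .
\end{equation}
The chains $\alg B$ and $\alg C$ share two elements $a$ and $\bot$, and they contain elements $b=b\back\bot$ and $c=c\back\bot$, respectively, with $ab=b$ and $ac\neq c$. In an amalgam satisfying \eqref{sq} we would have
\[
bc,\ cb\ \leq\ b^2\vee c^2=\bot,\qquad\text{hence}\qquad c\leq b\back\bot=b\quad\text{and}\quad b\leq c\back\bot=c .
\]
So $b=c$, although $a$ acts differently on them. This is the entire argument.

The algebras we use, including their liftings and rotations, are those of \cite{GU}. The observation that the obstruction in chains is the uniqueness of the negation fixed point is also made there. The inequality \eqref{sq}, which is equivalent to $(x\vee y)^2=x^2\vee y^2$, is well known; see, e.g., \cite{Hoehle} for the commutative integral case. Refuting the AP through a uniquely determined element is a familiar strategy as well: Jipsen and Santschi \cite{JS} do so with relative complements in distributive residuated lattices. What we add is that the uniqueness of the fixed point follows from \eqref{sq}, and is therefore available in the amalgam itself. We are not aware of an earlier proof along these lines.

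Besides being shorter, the argument gives more. It needs only \eqref{sq}, which is strictly weaker than semilinearity. It also produces a concrete entailment without an interpolant, so that the failure of deductive interpolation, obtained in \cite{GU} for varieties with the congruence extension property, holds without that hypothesis. All the verifications are included below. The results of \cite{GU} on the structure and axiomatization of blockwise gluings are a separate matter, and we neither use nor reprove them.

\section{Preliminaries}
This section fixes the terminology and records the one property of semilinear algebras that we need.

\subsection{Residuated lattices}
A \emph{residuated lattice} is an algebra $(A,\vee,\wedge,\cdot,\back,/,1)$ in which $(A,\vee,\wedge)$ is a lattice, $(A,\cdot,1)$ is a monoid, and the equivalences displayed at the start of the introduction hold. It follows that the product preserves the order and that $x(x\back z)\leq z$. An \emph{FL-algebra} is a residuated lattice with a further constant $0$, and there we put $\neg x=x\back 0$. We say \emph{chain} for a totally ordered algebra of either kind.

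Suppose that a monoid is finite and totally ordered, that its product preserves the order, and that its least element is absorbing. Then it is a residuated lattice, with
\begin{equation}\label{eq:max}
x\back z=\max\{y: xy\leq z\},\qquad z/y=\max\{x: xy\leq z\},
\end{equation}
because the two sets are nonempty finite downsets. All our examples arise in this way.

An algebra is \emph{commutative} if its product is, \emph{integral} if it satisfies $x\leq 1$, \emph{$n$-potent} if it satisfies $x^{n+1}=x^n$, and \emph{semilinear} if it is a subdirect product of chains. The variety of semilinear residuated lattices is $\vv{SemRL}$; its commutative, integral, and commutative integral members form $\vv{SemCRL}$, $\vv{SemIRL}$ and $\vv{SemCIRL}$. The corresponding varieties of FL-algebras are $\vv{SemFL}$, $\vv{SemFL_e}$, $\vv{SemFL_w}$ and $\vv{MTL}$, where the last two also require $0\leq x$. Within $\vv{MTL}$, the identity $\neg\neg x=x$ defines the \emph{involutive} subvariety $\vv{IMTL}$, and $x\wedge\neg x=0$ defines the \emph{pseudocomplemented} subvariety $\vv{SMTL}$.

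\begin{lemma}\label{lem:sq}
Every semilinear residuated lattice or FL-algebra satisfies \eqref{sq}.
\end{lemma}
\begin{proof}
In a chain, $xy\leq(\max\{x,y\})^2\leq x^2\vee y^2$. Inequalities between terms pass to products and subalgebras.
\end{proof}

The converse is false, since \eqref{sq} holds in all Heyting algebras, where it reads $x\wedge y\leq x\vee y$.

\subsection{Amalgamation and deductive interpolation}
A \emph{V-formation} consists of two embeddings $i\colon\alg A\to\alg B$ and $j\colon\alg A\to\alg C$. An \emph{amalgam} of it is an algebra $\alg D$ with embeddings $h\colon\alg B\to\alg D$ and $k\colon\alg C\to\alg D$ such that $h\circ i=k\circ j$. A class $\vv K$ has the \emph{AP} if all V-formations of members of $\vv K$ have amalgams in $\vv K$. Below, $i$ and $j$ are always inclusions, and we write the V-formation as $(\alg A,\alg B,\alg C)$.

An assignment into an algebra \emph{satisfies} a formula $\varphi$ if the value of $\varphi$ is at least $1$. The logic of a variety $\vv V$ is given by putting $\Gamma\vdash_{\vv V}\psi$ when every assignment into a member of $\vv V$ that satisfies all of $\Gamma$ also satisfies $\psi$. An \emph{interpolant} for $\Gamma\vdash_{\vv V}\psi$ is a formula $\chi$, all of whose variables occur both in $\Gamma$ and in $\psi$, with $\Gamma\vdash_{\vv V}\chi$ and $\chi\vdash_{\vv V}\psi$. The logic has the \emph{deductive interpolation property} if each of its entailments has an interpolant.

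\section{Amalgamation failures}
We first give the general argument, then apply it to the V-formations of \cite{GU}, and finally turn to interpolation.

\subsection{Uniqueness of fixed points}
Everything rests on the following calculation.

\begin{lemma}\label{lem:fix}
Let $\alg D$ satisfy \eqref{sq}, and let $b,e,p\in D$ be such that $b=b\back p$ and $e^2\leq p$. Then $e\leq b\leq e\back p$. In particular, the map $x\mapsto x\back p$ has at most one fixed point.
\end{lemma}
\begin{proof}
We have $b^2=b(b\back p)\leq p$. By \eqref{sq}, both $be$ and $eb$ lie below $b^2\vee e^2\leq p$. Residuation gives $e\leq b\back p=b$ and $b\leq e\back p$. If $e$ is another fixed point, then $e^2=e(e\back p)\leq p$, and so $e\leq b\leq e\back p=e$.
\end{proof}

\begin{definition}
A V-formation $(\alg A,\alg B,\alg C)$ of residuated lattices or of FL-algebras is \emph{obstructed} if there are $a,p\in A$, $b\in B$ and $c\in C$ such that
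\begin{equation}\label{eq:obs}
b\back p=b=ab\ \text{ in }\alg B,\qquad\qquad c\back p=c>ac\ \text{ in }\alg C .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
An obstructed V-formation has no amalgam satisfying \eqref{sq}. In particular, it has no semilinear amalgam.
\end{theorem}
\begin{proof}
Let $(\alg D,h,k)$ be an amalgam satisfying \eqref{sq}. Since $h(p)=k(p)$, both $h(b)$ and $k(c)$ are fixed points of $x\mapsto x\back h(p)$. By Lemma \ref{lem:fix} they are equal. As $h(a)=k(a)$, we get $k(ac)=h(ab)=h(b)=k(c)$, against the injectivity of $k$. The second claim follows by Lemma \ref{lem:sq}.
\end{proof}

\subsection{The counterexample}
The chains of Giustarini and Ugolini are
\[
A=\{1>a>\bot\},\qquad B=\{1>a>b>\bot\},\qquad C=\{1>a>c>d>\bot\},
\]
with $xy=x\wedge y$ in $\alg A$, and with the following products in $\alg B$ and $\alg C$:
\[
\begin{array}{c|cccc}
\cdot&1&a&b&\bot\\\hline
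1&1&a&b&\bot\\
a&a&a&b&\bot\\
b&b&b&\bot&\bot\\
\bot&\bot&\bot&\bot&\bot
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
\cdot&1&a&c&d&\bot\\\hline
1&1&a&c&d&\bot\\
a&a&a&d&d&\bot\\
c&c&d&\bot&\bot&\bot\\
d&d&d&\bot&\bot&\bot\\
\bot&\bot&\bot&\bot&\bot&\bot
\end{array}
\]

\begin{lemma}\label{lem:VS}
$\alg A,\alg B,\alg C$ are $2$-potent commutative integral residuated chains, and $\VS=(\alg A,\alg B,\alg C)$ is an obstructed V-formation.
\end{lemma}
\begin{proof}
Both tables are symmetric and order preserving, with unit $1$ and absorbing element $\bot$. For associativity, take three factors different from $1$. If at least two are strictly below $a$, every bracketing gives $\bot$. Otherwise the factors are $a,a,w$ in some order, and $a(aw)=aw=(aa)w$. So \eqref{eq:max} provides the divisions. Each element is idempotent or has square $\bot$, which gives $2$-potency.

The set $A$ is closed under products. In all three algebras $x\back y=1$ for $x\leq y$, $1\back y=y$, and $a\back\bot=\bot$, so $\alg A$ is a subalgebra of $\alg B$ and of $\alg C$. Lastly, the tables show that $b\back\bot=b=ab$ and $c\back\bot=c>d=ac$, which is \eqref{eq:obs} with $p=\bot$.
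\end{proof}

Setting $0=\bot$ turns $\VS$ into an obstructed V-formation $\VS_0$ of MTL-chains.

The pseudocomplemented and involutive cases use two standard constructions. Let $\alg M$ be a finite commutative integral residuated chain. Its \emph{lifting} $\alg M^\ell$ is obtained by adding a new absorbing least element $0$. Its \emph{disconnected rotation} $\alg M^\delta$ (see \cite{Jenei}) is obtained by placing below $M$ an order-reversed copy $M'=\{x':x\in M\}$, setting $0=1'$, and extending the product commutatively by
\[
x\cdot y'=(x\back y)',\qquad x'\cdot y'=0\qquad(x,y\in M).
\]
We recall why these constructions have the properties we need.

\begin{lemma}\label{lem:rot}
$\alg M^\ell$ is an SMTL-chain and $\alg M^\delta$ is an IMTL-chain. Both contain $\alg M$ as a $0$-free subalgebra, and both are $2$-potent if $\alg M$ is. If $\alg N$ is a subalgebra of $\alg M$, then $\alg N^*$ is a subalgebra of $\alg M^*$ for $*\in\{\ell,\delta\}$.
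\end{lemma}
\begin{proof}
In both cases $1$ is the unit and $0$ is absorbing. The product of $\alg M^\ell$ is clearly associative and order preserving. That of $\alg M^\delta$ preserves the order because $x\back y$ is decreasing in $x$ and increasing in $y$. For associativity, a product with at least two factors in $M'$ is $0$ under every bracketing, and for $x,y,z\in M$,
\[
x(yz')=\big(x\back(y\back z)\big)'=\big((xy)\back z\big)'=(xy)z'.
\]
So \eqref{eq:max} makes both structures MTL-chains. Since $M$ is an upset and a submonoid, \eqref{eq:max} also shows that divisions between elements of $M$ are unchanged. All new elements have square $0$, so $2$-potency is preserved.

In $\alg M^\ell$ the remaining divisions are $0\back w=1$ for all $w$, and $x\back 0=0$ for $x\in M$. Thus $\alg M^\ell$ is pseudocomplemented and has $\alg N^\ell$ as a subalgebra. In $\alg M^\delta$, for $x,y\in M$ we have $xy'=0$ exactly when $x\leq y$. Hence $\neg x=x'$ and $\neg(x')=x$, so $\alg M^\delta$ is involutive, and consequently $u\back w=\neg(u\cdot\neg w)$ for all $u,w$. The inclusion of $\alg N^\delta$ preserves the order, the constants, the product and $\neg$, and therefore also the divisions.
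\end{proof}

By Lemma \ref{lem:rot}, $\VS_*=(\alg A^*,\alg B^*,\alg C^*)$ is a V-formation for $*\in\{\ell,\delta\}$. It is obstructed by the same elements as $\VS$, because \eqref{eq:obs} is evaluated inside $\alg B$ and $\alg C$. Theorem \ref{thm:main} now gives the following, whose semilinear case is the amalgamation theorem of \cite{GU} in all four of its versions.

\begin{theorem}\label{thm:AP}
Let $\vv K$ be a class of residuated lattices or of FL-algebras satisfying \eqref{sq}, for instance a semilinear variety or a class of chains. If $\vv K$ contains the three algebras of one of $\VS$, $\VS_0$, $\VS_\ell$, $\VS_\delta$, then $\vv K$ fails the AP. \qed
\end{theorem}

Following \cite{GU}, let $\vv{AG}_n$ and $\vv{AG}^0_n$ consist of the $n$-potent members of $\vv{SemIRL}$ and $\vv{SemFL_w}$, respectively, that satisfy
\begin{equation}\label{eq:block}
(x^n\back y^n)\vee\big((xy\back x^ny)\wedge(yx\back yx^n)\big)=1 .
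\end{equation}

\begin{corollary}\label{cor:list}
The AP fails in each of the following varieties:
\begin{enumerate}
\item $\vv{SemRL}$, $\vv{SemCRL}$, $\vv{SemIRL}$ and $\vv{SemCIRL}$;
\item $\vv{SemFL}$, $\vv{SemFL_e}$, $\vv{SemFL_w}$ and $\vv{MTL}$;
\item $\vv{SMTL}$ and $\vv{IMTL}$;
\item the varieties in \textup{(1)--(3)} with semilinearity replaced by \eqref{sq};
\item the subvariety defined by $x^{n+1}=x^n$ in any of the above, for $n\geq2$;
\item $\vv{AG}_n$, $\vv{AG}^0_n$ and their subvarieties defined by $xy=yx$, for $n\geq 2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use $\VS$ for (1), $\VS_0$ for (2), and $\VS_\ell$ and $\VS_\delta$ for (3). The same choices work for (4) and (5), as all these algebras are $2$-potent. For (6) we check \eqref{eq:block} in $\alg A,\alg B,\alg C$. If $x\geq a$, then $x^n=x$ and the second joinand is $1$. Otherwise $x^n=\bot$ and the first joinand is $1$.
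\end{proof}

\begin{remark}
Nothing particular to liftings or rotations is involved here. Any V-formation that extends $\VS$, with $\alg A,\alg B,\alg C$ as $0$-free subalgebras of its three members, is obstructed.
\end{remark}

\subsection{Deductive interpolation}
Lemma \ref{lem:fix} can also be read as an entailment. Let $x,y,s,t$ be variables, abbreviate $y\wedge(y\back t)$ by $e$, and put
\[
\varphi(x,s,t)=\big(x\back(x\back t)\big)\wedge\big((x\back t)\back x\big)\wedge\big(x\back(sx)\big),
\qquad
\psi(y,s,t)=e\back\big(s(e\back t)\big).
\]
An assignment satisfies $\varphi$ exactly when $x=x\back t$ and $x\leq sx$, and it satisfies $\psi$ exactly when $e\leq s(e\back t)$. The second half of the next proof is the usual way of evaluating an interpolant in a common subalgebra (cf.\ \cite{MMT}).

\begin{theorem}\label{thm:DIP}
Let $\vv V$ be a variety of residuated lattices or of FL-algebras that satisfies \eqref{sq} and contains the algebras of an obstructed V-formation. Then $\varphi\vdash_{\vv V}\psi$, and this entailment has no interpolant.
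\end{theorem}
\begin{proof}
Take an assignment into a member of $\vv V$ that satisfies $\varphi$. Since $e^2\leq y(y\back t)\leq t$, Lemma \ref{lem:fix} gives $e\leq x\leq e\back t$. Hence $e\leq x\leq sx\leq s(e\back t)$, and $\psi$ is satisfied.

Now let $(\alg A,\alg B,\alg C)$ be the given V-formation, with $a,p,b,c$ as in \eqref{eq:obs}, and suppose that $\chi(s,t)$ is an interpolant. In $\alg B$ we have $1\leq\varphi(b,a,p)$, so $1\leq\chi(a,p)$. This value is computed in $\alg A$, so $1\leq\chi(a,p)$ also in $\alg C$, and therefore $1\leq\psi(c,a,p)$. But for $y=c$ and $t=p$ we have $e=c=e\back t$. So $c\leq ac$, contradicting \eqref{eq:obs}.
\end{proof}

\begin{corollary}
The logic of every variety covered by Theorem \ref{thm:AP}, and in particular of every variety in Corollary \ref{cor:list}, fails the deductive interpolation property. \qed
\end{corollary}

This recovers the results of \cite{GU} for MTL, IMTL, SMTL and their $n$-potent extensions with $n\geq2$. It also applies to the logics of $\vv{SemRL}$ and $\vv{SemIRL}$. These two varieties lack the congruence extension property (see \cite[Section 2]{FS}), so they fall outside the interpolation results stated in \cite{GU}.

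\end{document}
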